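\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}\newcommand{\cB}{\mathcal B}
\newcommand{\git}{/\!\!/}\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\Lie}{Lie}
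\DeclareMathOperator{\re}{Re}

\title{Regularity of complex periodic gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Li, Xiao and Yu proved that complex symmetric pairs are regular in the
sense of Aizenbud and Gourevitch. We extend their theorem from involutions
to automorphisms of arbitrary finite order. If $\theta$ is such an
automorphism of a connected complex reductive group $G$, then every
admissible element of $G$ fixes every $G^\theta$-invariant distribution on
the Vinberg representation $\fg_1$. Admissibility requires that the square
of the element act through $G^\theta$. We show that this requirement can
be omitted for all periodic gradings of simple Lie algebras with exactly
one exception, a grading of $E_6$ of period three.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
Consider a complex algebraic group $G$ whose identity component is
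reductive, and an automorphism $\theta$ of $G$ whose differential has
finite order $m$. Fix a primitive $m$th root of unity $\zeta$ and put
\[
 \fg_j=\{x\in\fg:\theta x=\zeta^jx\},\qquad V=\fg_1,\qquad H=G^\theta .
\]
The action of $H$ on $V$ is a Vinberg representation \cite{Vin}. For an
involution it is the isotropy representation of a symmetric pair.

A \emph{block} is the sum of a $\theta$-orbit of simple ideals of $\fg$
that has nonzero intersection with $V$. If the orbit has $k$ members, the
\emph{period} of the block is $m/k$. We identify the block with one of its
simple ideals, graded by the automorphism $\theta^k$ of order $m/k$.

\begin{theorem}\label{thm:main}
Suppose that $G$ acts by inner automorphisms on each block of period at
least three. Then $(G,H,\theta)$ is regular. In fact, every admissible
element of $G$ fixes every $H$-invariant tempered distribution on $V$.
\end{theorem}

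The hypothesis holds for every $m$ when $G$ is connected. It is empty for
$m=2$, so the theorem contains the regularity theorem of Li, Xiao and Yu
\cite[Theorem 1.1]{LXY}.

The terminology is that of Aizenbud and Gourevitch
\cite[Definitions 7.4.1--7.4.2]{AG}, which makes sense for any $m$. Let
$g\in G$ and $u=\Ad(g)|_V$. Call $g$ \emph{weakly admissible} if
$g^{-1}\theta(g)\in Z(G)$ and $u$ preserves every closed $H$-orbit in $V$.
It is \emph{admissible} if also $u^2\in\Ad(H)|_V$. Let $Q=V/V^H$, let
$\Gamma$ be its nullcone, and write $\cS^*$ for Schwartz distributions.
The triple $(G,H,\theta)$ is \emph{regular} if every admissible $g$
satisfies
\begin{equation}\label{eq:reg}
 \cS^*(Q\setminus\Gamma)^H\subseteq\cS^*(Q\setminus\Gamma)^u
 \quad\Longrightarrow\quad \cS^*(Q)^H\subseteq\cS^*(Q)^u .
\end{equation}

For $m>2$ it is natural to ask whether the condition on $u^2$ is needed.
The answer involves one grading. The \emph{triality block} is
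$\mathfrak e_6$ with the grading of period three for which
\[
 \fg_0=\mathfrak{so}_8\oplus\C^2,\qquad
 \fg_1=\mathbf 8_v\oplus\mathbf 8_s\oplus\mathbf 8_c .
\]

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Under the hypothesis of Theorem~\ref{thm:main}, suppose that $\fg$
has no triality block. Then every weakly admissible element fixes every
$H$-invariant tempered distribution on $V$.
\item For the simply connected group of the triality block,
\eqref{eq:reg} fails for a weakly admissible element.
\item If the hypothesis of Theorem~\ref{thm:main} is dropped, regularity
can fail already for $m=3$.
\end{enumerate}
\end{theorem}

By \cite[Section 4]{AG}, the positive assertions extend to distributions
that are not tempered.

Regularity of symmetric pairs was conjectured in \cite[Section 7.5]{AG}.
After work of Aizenbud \cite{Aiz} and Rubio \cite{Rub}, the complex case
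was settled in \cite{LXY}, and Ge \cite{Ge} gave another proof for
connected groups. These papers concern involutions. We use \cite{LXY} for
the blocks of period at most two and do not reprove that case. In higher
periods $V$ has no invariant quadratic form, and its generic orbits need
not be closed. The $\mathfrak{sl}_2$ homogeneity argument of these papers
is therefore unavailable.

\subsection{The proof}
Section~\ref{sec:blocks} reduces the problem to single blocks. For most
of them we use the Gaussian criterion of \cite{LXY,Ge}, which turns the
problem into one about invariants on the zero fibre of the moment map.
Sections~\ref{sec:moment} and~\ref{sec:classical} verify the criterion for
all classical gradings. In the exceptional types, only $E_6$ and $E_7$
with a symmetric Kac diagram need attention. Most of these gradings come
from Dynkin quivers or have finite generic stabilizer
(Section~\ref{sec:exc}). Five more are treated by classical invariant
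theory in Section~\ref{sec:five}. Two gradings of $E_7$ of period four are
handled by normal symbols in Sections~\ref{sec:symbols}--\ref{sec:D4}.
Section~\ref{sec:end} constructs the counterexamples.

\subsection{Conventions}
All groups and vector spaces are complex, and $|z|_\C=z\bar z$.
Distributions are paired with functions, and generalized functions with
densities. An object is \emph{odd} if the symmetry under consideration
multiplies it by $-1$. The first fundamental theorems for the classical
groups are used without further comment.

\section{Reduction to blocks}\label{sec:blocks}
Let $L\subseteq\GL(V)$ be the connected group defined by $\fg_0$, and let
$\cN$ be its nullcone. We recall three facts from \cite{Vin}. The closed
orbits consist of the semisimple elements, and $\cN$ of the nilpotent
ones. Each fibre of $V\to V\git L$ has finitely many orbits. Each
$e\in\cN$ lies in a triple $(e,h,f)$ with $h\in\fg_0$ and $f\in\fg_{-1}$.
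It follows that
\begin{equation}\label{eq:JM}
 1-\tfrac12h\ \text{ kills $e$ and has eigenvalues $\geq1$ on }\
 V/[\fg_0,e].
\end{equation}

For a block of period at least three, let $K\subseteq\GL(V)$ be the group
of inner automorphisms that commute with $\theta$ and act trivially on
$V\git L$. A block of period at most two gives the isotropy representation
of an indecomposable symmetric pair, diagonal if the period is one. In
that case we allow all automorphisms of the pair in the definition of $K$.
The group $K/L$ is finite, and by duality $K$ is also trivial on
$V^*\git L$. We call the block \emph{tame} if $K$ fixes $\cS^*(V)^L$
pointwise.

The next lemma adapts \cite[Section 2]{LXY}.

\begin{lemma}\label{lem:assembly}
Let an algebraic group $H$ act on $(\fg,\theta)$, with $H^\circ$ acting on
$V$ as $L$. Let $u$ be an automorphism of $(\fg,\theta)$ that normalizes
this action and preserves the closed $H$-orbits in $V$. Assume that $H$
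and $u$ are inner on the blocks of period at least three. Then there is
$h\in H$ such that $h^{-1}u$ is trivial on the central part of $V$ and
acts on each block through its group $K$.
\end{lemma}
\begin{proof}
The irreducible variety $V\git L$ is the union of the finitely many closed
sets on which $u$ agrees with an element of $H/H^\circ$. Hence some
$h^{-1}u$ is trivial on $V\git L$, and so on the central part. On blocks
of period at least three there is nothing more to prove. Each other block
carries a quadratic invariant, the Killing form of its simple ideal.
Since $h^{-1}u$ fixes this invariant, it preserves the block and acts
there as $\pm1$ times an automorphism. The scalar $-1$ is itself induced
by the involution of the pair.
\end{proof}

An element of $K$ for a tame block fixes every $L$-invariant tempered
distribution on the whole of $V$. One sees this by pairing with test
functions in the other variables.

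\begin{lemma}\label{lem:descent}
Let $\fg$ be a block. Suppose that all blocks of $\fg^x$ are tame for
every semisimple $0\ne x\in V$. Then $K$ fixes every $L$-invariant
Schwartz distribution on $V\setminus\cN$.
\end{lemma}
\begin{proof}
Let $u\in K$ and $M=\langle L,u\rangle$, regarded as a group of
automorphisms. The slice at $x$ is $V\cap\fg^x$. Since $V\git L=V\git M$,
we have $M=LM_x$, and by Luna's theorem $M_x$ preserves the closed
$L_x$-orbits in the slice. If the period is at least three, $M_x$ is inner
on $\fg^x$, because the centralizer of $x$ in the adjoint group is
connected. By Lemma~\ref{lem:assembly}, $M_x$ fixes the $L_x$-invariant
tempered distributions on the slice.

Thus no slice carries a nonzero distribution equivariant for a nontrivial
character of $M/L$. Generalized Harish-Chandra descent
\cite[Section 3.1]{AG} gives the same conclusion on each invariant affine
open subset $\{f\ne0\}$ of $V\setminus\cN$.
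\end{proof}

\begin{proposition}\label{prop:two}
Blocks of period at most two are tame.
\end{proposition}
\begin{proof}
It is proved in \cite[condition (F) and Section 9]{LXY} that $K$ fixes
every $T\in\cS^*(V)^L$ such that $T$ and its Fourier transform are
supported in $\cN$. By induction on $\dim\fg$ and Lemma~\ref{lem:descent},
an eigenvector of $u\in K$ with eigenvalue different from $1$ would have
these support properties. So there is no such eigenvector.
\end{proof}

\section{Moment quotients}\label{sec:moment}
For a representation $V$ of a reductive group $L$, put
$\mu_A(x,y)=y(Ax)$ for $A\in\Lie L$, and
\[
 \cR=\cR(L,V)=\bigl(\C[V\oplus V^*]/(\mu_A)\bigr)^L .
\]
This ring contains $\C[V]^L$. It can be computed in stages: if $L_1$ is
normal in $L$, then $\cR$ is a quotient of a subring of $\cR(L_1,V)$.

For involutions, the following criterion is \cite[Theorem 3.2]{LXY}; see
also \cite{Ge}. Their proof applies in general.

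\begin{lemma}\label{lem:gauss}
Let $L$ be connected, and let $u\in\GL(V)$ normalize $L$ and have finite
order modulo $L$. If $u$ is trivial on $\cR$, it fixes $\cS^*(V)^L$
pointwise.
\end{lemma}
\begin{proof}
Let $M_c$ be a maximal compact subgroup of $\langle L,u\rangle$. An
$M_c$-invariant Hermitian form identifies $\C[V\oplus V^*]$ with the
polynomials on the real space $V$. Put $\gamma=e^{-|z|^2/2}$. It suffices
to show that $T\in\cS^*(V)^L$ vanishes if its $M_c$-average does.

For Hermitian $A\in\Lie L$, invariance gives
$T(\mu_AP\gamma)=T((D_AP)\gamma)$, where $D_A$ is a linear vector field.
To compute $T(P\gamma)$ we may assume that $P$ is invariant under
$M_c\cap L$, hence under $L$. By hypothesis, $P$ minus its $M_c$-average
is a sum of terms $\mu_AP_A$ with $\deg P_A\leq\deg P-2$. Induction on the
degree gives $T(P\gamma)=0$. The functions $P\gamma$ are dense in the
Schwartz space.
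\end{proof}

We need to eliminate a general linear group from a moment quotient without
losing nilpotent elements. Let $\dim U=k$ and $\dim F=n$. Let $\cB(k)$ be
the ring of functions of $a:U\to F$ and $b:F\to U$ modulo the entries of
$ba$. Let $\cB_j(k)$ be its space of $\GL(U)$-semi-invariants of weight
$j$, where the $k\times k$ minors of $a$ have weight one. This is a module
over $\C[\End F]$ through $ab$. The next lemma is a form of the reflection
functors of Lusztig, Maffei and Nakajima; see \cite{Maf}.

\begin{lemma}\label{lem:vertex}
\leavevmode
\begin{enumerate}
\item If $2k>n$, then $\cB_0(k)=\cB_0(k-1)$.
\item Let $j\ne0$. If $k>n$, then $\cB_j(k)=0$. Otherwise there are module
isomorphisms $\cB_j(k)\simeq\cB_{-j}(n-k)$. They are $\GL(F)$-equivariant
up to the twist by $\det^j$, and respect products of weights of one sign.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $\cB(k)$ is reduced \cite{DS}. Hence $\cB_0(k)$ is the coordinate
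ring of the variety of square zero matrices of rank at most $k$, which
gives (i).

For (ii) assume $j>0$, the other case being symmetric. The module
$\cB_j(k)$ is generated by the products of $j$ minors of size $k$ of $a$.
Its elements are therefore determined by their values where $a$ is
injective. The quotient of this locus is the cotangent bundle of the
Grassmannian of $k$-planes in $F$. So $\cB_j(k)$ is the module of sections
of $\mathcal O(j)$ generated by the Pl\"ucker monomials of degree $j$. The
kernel of a surjective $b$ gives the same description of $\cB_{-j}(n-k)$.
\end{proof}

For a quiver with dimension vector $d$, let $S(d,\lambda)$ be the space of
semi-invariants of weight $\lambda$ on the scheme theoretic zero fibre of
the moment map of $\prod\GL(d_i)$.

\begin{lemma}\label{lem:dynkin}
For a disjoint union of Dynkin quivers, $\bigoplus_{j\geq0}S(d,j\lambda)$
is either $\C$ or a polynomial ring in one element of $S(d,\lambda)$.
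\end{lemma}
\begin{proof}
At a vertex $i$, take for $F$ the sum of the adjacent spaces. The other
moment equations involve $a$ and $b$ only through $ab$. If $d\ne0$,
positivity of the Tits form gives a vertex with $2d_i>\dim F$. By
Lemma~\ref{lem:vertex}(i) and induction, $S(d,0)=\C$.

If $\lambda_i\ne0$, Lemma~\ref{lem:vertex}(ii) shows that the part with
$j>0$ is either zero or unchanged when the simple reflection at $i$ is
applied to $d$ and $\lambda$. We may thus assume that all
$\lambda_i\geq0$. Scalars act trivially, so that part vanishes unless
$\sum\lambda_id_i=0$. In that case $\lambda$ is the trivial character, and
each summand is $S(d,0)=\C$.
\end{proof}

\section{Classical blocks}\label{sec:classical}
We use the following consequence of Steinberg's connectedness theorem
\cite[Theorem 8.1]{St}. If $1-\theta$ is bijective on the centre of the
simply connected group, then every inner automorphism commuting with
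$\theta$ acts through $L$. This applies to $G_2$, $F_4$ and $E_8$, to
outer automorphisms of $E_6$, and to automorphisms of $D_4$ of outer order
three.

\begin{proposition}\label{prop:classical}
Let $\fg$ be a block of classical type. An inner automorphism $u$ that
commutes with $\theta$ and is trivial on $V\git L$ is trivial on $\cR$. In
particular, all classical blocks are tame.
\end{proposition}
\begin{proof}
We may assume that $m\geq2$ and that one of the following holds.
\begin{itemize}
\item[(a)] $\fg=\mathfrak{sl}(E)$ and $\theta=\Ad\gamma$.
\item[(b)] $\fg=\mathfrak{so}(E)$ or $\mathfrak{sp}(E)$, and
$\theta=\Ad\gamma$ for an isometry $\gamma$.
\item[(c)] $\fg=\mathfrak{sl}(E)$ and $\theta x=-x^*$, for a nondegenerate
bilinear form with $(v,w)=(w,\gamma v)$. Here $\theta^2=\Ad\gamma$.
\end{itemize}
Put $\xi=\zeta$ in (a) and (b), and $\xi=\zeta^2$ in (c). Let $n$ be the
order of $\xi$. The eigenspaces $E_a$ of $\gamma$ form a cycle of length
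$n$, with zero spaces allowed. An element $x\in V$ maps $E_a$ to
$E_{\xi a}$, and $y\in V^*=\fg_{-1}$ goes the other way. The moment
equation is $xy=yx$.

Let $\widetilde L$ be the centralizer of $\gamma$ in $\GL(E)$ in case (a),
and in the isometry group otherwise. Its identity component acts as $L$.
Its factors are general linear groups and, in (b) and (c), the isometry
groups of $E_{\pm1}$. We have $\cR=\bigoplus_\chi\cR^\chi$, where $\chi$
runs over the products of the determinant characters of the orthogonal
factors.

\emph{Step 1: the trivial character.}
The ring $\cR^1$ is generated by the traces of $x^py^q$ on the $E_a$, with
$p\equiv q\pmod n$ and $p+q>0$. By cyclicity and commutativity such a
trace does not depend on $a$. It equals $\frac1n\tr_E(x^py^q)$, which $u$
fixes.

\emph{Step 2: generators for $\chi\ne1$.}
Changing the sign of $\gamma$ in (b) if necessary, assume that $\chi$ is
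nontrivial on $\Or(E_1)$. The $\cR^1$-module $\cR^\chi$ is generated by
contractions of paths with one volume form for each factor occurring in
$\chi$. The operator $xy$ is self-adjoint, and there is a sign $\epsilon$
with $(x^n)^*=\epsilon x^n$ and $(y^n)^*=\epsilon y^n$. Two orthogonal
factors occur only in (b) with $n$ even, where $\epsilon=1$.

If $\epsilon=1$, all closed paths at an orthogonal vertex are symmetric,
and contract to zero with its volume form. So $\cR^\chi=0$ unless both
$E_{\pm1}$ occur in $\chi$ and have equal dimension. Then $\cR^\chi$ is
generated by the functions $\det(P:E_1\to E_{-1})$, with $P$ a linear
combination of paths. If $\epsilon=-1$, then $\cR^\chi=0$ unless
$\dim E_1$ is even, and it is generated by the Pfaffians of skew
combinations of closed paths at $E_1$.

\emph{Step 3: if $\cR^\chi\ne0$, it contains a nonzero polynomial on $V$.}
Put $d_i=\dim E_{\xi^i}$ for $0\leq i\leq l=\lfloor n/2\rfloor$. By
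Lemma~\ref{lem:vertex}(i) we can lower $d_1,\dots,d_{l-1}$, without
changing $\cR^\chi$, until the sequence is convex. The group $\Or(E_1)$
acts on $2d_1$ vectors $x_i,y_i$, subject to $\sum x_i\wedge y_i=0$. Their
determinants span a quotient of
\[
 \Lambda^{d_0}\C^{2d_1}\big/\,\omega\wedge\Lambda^{d_0-2}\C^{2d_1},
\]
with $\omega$ symplectic, and this space is zero if $d_0>d_1$. Hence
$d_0\leq d_1$, and convexity gives $d_0\leq d_i$ for all $i$. The same
holds for the original dimensions.

A generic $x$ therefore maps $E_1$ to $E_{\xi^l}$ by a generic injection.
If $\epsilon=1$, this shows that $\det(x^{n/2}:E_1\to E_{-1})\ne0$. If
$\epsilon=-1$, then $x^n|_{E_1}$ is the pullback of a skew form of maximal
rank on $E_{\xi^l}$, so its Pfaffian is nonzero.

\emph{Step 4: $u$ is scalar on $\cR^\chi$.}
Write $u=\Ad g$ with $g$ an isometry; in (c) this is achieved by
rescaling. If $g\in\widetilde L$, the scalar is $\chi(g)$. Otherwise we
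are in (b), $g\gamma g^{-1}=-\gamma$, and $g$ exchanges $E_1$ and
$E_{-1}$. Every $P$ in Step 2 satisfies $P^*=(-1)^{n/2}P$. Hence $u$
multiplies $\det P$ by a constant independent of $P$.

By Step 3 the scalar is $1$. The last assertion follows from
Lemma~\ref{lem:gauss} and Proposition~\ref{prop:two}.
\end{proof}

\section{Automorphisms of exceptional blocks}\label{sec:exc}
It remains to consider inner automorphisms $\theta$ of $\mathfrak e_6$ and
$\mathfrak e_7$ of order $m\geq3$. For semisimple $0\ne x\in V$, the
automorphism $\theta$ preserves a lattice in the centre of $\fg^x$ and has
the nonreal eigenvalue $\zeta$ there. This centre thus has dimension at
least two, and
\begin{equation}\label{eq:slices}
 \text{all blocks of $\fg^x$ are classical.}
\end{equation}

We describe $\theta$ by its Kac labels \cite{Ree,Vin}. These are
nonnegative integers on the affine Dynkin diagram whose sum, weighted by
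the marks $a_i$, is $m$. The nodes labelled $0$ form the diagram of
$L'=[L,L]$. Each node $i$ labelled $1$ contributes to $V$ an irreducible
summand $V_i$ with lowest weight $\alpha_i$. The component group of the
centralizer of $\theta$ in the adjoint group is the stabilizer of the
labelling in the rotation group of order three for $E_6$, and in the
reflection group of order two for $E_7$. So $K=L$ unless the labelling is
symmetric.

The group $\hL=\C^\times L$ is the product of $L'$ and the torus that
scales the $V_i$ by independent factors $z_i$. If some label exceeds one,
the roots with labels $0$ and $1$ are linearly independent, so $L=\hL$.
That case is Proposition~\ref{prop:Z}. Otherwise the central torus of $L$
is the identity component of $\{\prod z_i^{a_i}=1\}$.

\begin{proposition}\label{prop:quiver}
If $L\ne\hL$ and $(\hL,V)$ is a representation space of a union of Dynkin
quivers, then the block is tame.
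\end{proposition}
\begin{proof}
Put $\mathcal E=y(x)$. Then $\cR/\mathcal E\cR=\bigoplus_{j\in\mathbb Z}
S(d,j\lambda)$, where $\lambda$ generates the characters of $\hL/L$. By
Lemma~\ref{lem:dynkin} this ring has at most two generators $f_\pm$. They
are not nilpotent, and have positive and negative weight for the scalars.

If $\C[V]^L\ne\C$, a power of $f_+$ lies in $\C[V]^L$, so $f_+$ has degree
zero in $y$. Suppose that $\C[V]^L=\C$. For $(x,y)\in\mu^{-1}(0)$, the
element \eqref{eq:JM} attached to $x$ has negative weights on the conormal
vector $y$. A function of positive weight then vanishes at $(x,y)$, so
$f_+$ does not occur. The same argument applies to $f_-$ and $V^*$. Thus
$\cR$ is generated by $\mathcal E$, $\C[V]^L$ and $\C[V^*]^L$, and
Lemma~\ref{lem:gauss} applies.
\end{proof}

The dimension count in the next proof goes back to Panyushev \cite{Pan};
see also \cite{BLLT}.

\begin{proposition}\label{prop:free}
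If $\dim V\git L=\dim V-\dim L>0$, then the block is tame.
\end{proposition}
\begin{proof}
Each fibre of $\mu^{-1}(0)\to V\git L$ is a finite union of conormal
bundles, and so has dimension $\dim V$. Hence $\mu^{-1}(0)$ is a complete
intersection all of whose components dominate $V\git L$. It follows that
$\cR$ is torsion free over $\C[V]^L$.

Take a semisimple $x\ne0$. By Luna's theorem, $\cR$ and
$\cR(L_x,V\cap\fg^x)$ become $K_x$-equivariantly isomorphic after \'etale
base changes of the two invariant quotients. The group $K_x$ is trivial on
the second ring, by \eqref{eq:slices}, Lemma~\ref{lem:assembly} and
Proposition~\ref{prop:classical}. Since $K=LK_x$, the module $(u-1)\cR$ is
torsion for $u\in K$, hence zero.
\end{proof}

Now let the labelling be symmetric, with labels $0$ and $1$. For $E_6$,
let $s_i$ be the label of the nodes with mark $i$. For $E_7$, let $s_i$ be
the label of the nodes with mark $i$ on the chain $1,2,3,4,3,2,1$, and let
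$s'$ be the remaining label.

Suppose that $s_2=1$ for $E_6$, or that $s_3=1$ or $s_4=s'=1$ for $E_7$.
Then $L'$ is a product of special linear groups, and each $V_i$ is a space
of maps between standard or one dimensional modules. Introduce a separate
vertex for each one dimensional module. The resulting quiver has
components of types $A$, $D_4$ and $E_6$, so
Proposition~\ref{prop:quiver} applies. The other labellings with $m\geq3$
are as follows.

\begin{center}\small
\begin{tabular}{@{}llclll@{}}
\toprule
&$s_1s_2\cdots;s'$&$m$&$L'$&$V$&Treatment\\
\midrule
$E_6$&$001$&3&$\SL_3^3$&$3\otimes3\otimes3$&Prop.~\ref{prop:free}\\
&$101$&6&$\SL_2^3$&$2\otimes2\otimes2+2+2+2$&Prop.~\ref{prop:free}\\
&$100$&3&$\Spin_8$&$8+8+8$&triality block\\
\midrule
$E_7$&$1001;0$&6&$\SL_2\SL_3^2$&$2\otimes3\otimes3+3+3$&Prop.~\ref{prop:free}\\
&$1101;0$&10&$\SL_2^3$&$2\otimes2\otimes2+2+2+1+1$&Prop.~\ref{prop:free}\\
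&$0001;0$&4&$\SL_2\SL_4^2$&$2\otimes4\otimes4$&\S\ref{ss:a}\\
&$0101;0$&8&$\SL_2^5$&$2\otimes2\otimes2+2\otimes2+2\otimes2$&\S\ref{ss:b}\\
&$1100;0$&6&$\Spin_8$&$8+8+1+1$&\S\ref{ss:c}\\
&$1100;1$&8&$\SL_4$&$6+4+4^*+1+1$&\S\ref{ss:d}\\
&$0100;1$&6&$\SL_4\SL_2^2$&$6+4\otimes2+4^*\otimes2$&\S\ref{ss:e}\\
&$1000;1$&4&$\SL_6$&$20+6+6^*$&\S\ref{sec:A5}\\
&$0100;0$&4&$\Spin_8\SL_2^2$&$8\otimes2+8\otimes2$&\S\ref{sec:D4}\\
\bottomrule
\end{tabular}
\end{center}

In the four rows referring to Proposition~\ref{prop:free},
$\dim V-\dim L$ equals $3,2,3,1$, and this is a lower bound for
$\dim V\git L$. It is also the number of basic invariants of $\fg$ of
degree divisible by $m$. These invariants cut out $\cN$, because the
others vanish on $V$. So equality holds.

\section{Five blocks of type $E_7$}\label{sec:five}
\begin{proposition}\label{prop:five}
The five blocks assigned to this section in the table are tame.
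\end{proposition}

Let $u\in K\setminus L$. In each case we give an involution $\tau$ of $V$
that induces the diagram symmetry, and prove that it is trivial on $\cR$.
This is enough. By Schur's lemma $u\in c\tau L$ for a scalar $c$. In the
order of the table, $V$ has invariants of degrees $8$ and $12$; $8$; $6$;
$8$; $6$. Hence $c$ is a power of $\zeta$, and $\zeta=\theta|_V\in L$.

For two summands exchanged by $\tau$, the torus $T$ that scales them by
$(z,z^{-1})$ lies in $L$. A pair of one dimensional summands can be
discarded, since $\tau$ is trivial on $\cR(T,\C^2)$.

\subsection{The labelling $0001;0$}\label{ss:a}
Here $V$ consists of pairs of maps $X,Y:U_0\to U_1$, with $\dim U_i=4$,
and $\tau$ transposes both. We show that $\tau$ is trivial on
$\cR(\SL_4^2,V)$. By induction on the degree, it suffices to work modulo
the invariant $\mathcal E$. The moment equations then say that the odd
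operators $x=(X,Y^*)$ and $y=(Y,-X^*)$ on $U_0\oplus U_1$ commute, where
stars denote the dual variables.

The semi-invariants of weight $j\geq0$ are spanned by the determinants of
the maps
\[
 \Phi:U_0^{p+j}\oplus U_1^q\longrightarrow U_0^p\oplus U_1^{q+j}
\]
whose entries are polynomials in $x,y$ of the appropriate parity
\cite{DZ}. Negative weights are symmetric. It suffices to treat generic
$\Phi$, and we may work in the completion at the origin.

Row and column operations over $\C[[x,y]]$ reduce $\Phi$ to an identity
block and a $j\times j$ block of odd series. The linear part of the second
block is a generic pencil. We may take it to be diagonal, with pairwise
independent linear forms $\ell_i$. Any two of these generate the maximal
ideal, so elementary operations remove the other entries degree by degree.
Consequently $\det\Phi$ is a series in traces, multiplied by a product of
determinants of odd series $P(x,y):U_0\to U_1$. The involution $\tau$
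transposes each such $P$. It also fixes the traces of positive degree,
since these agree on $U_0$ and $U_1$.

\subsection{The labelling $0101;0$}\label{ss:b}
Here $V=(\C^2\otimes U_1\otimes U_2)\oplus\Hom(W_1,U_1)\oplus\Hom(W_2,U_2)$,
all spaces being planes, and $\tau$ exchanges the indices. Let $b_i,b_i^*$
be the cotangent variables of the last two summands. Their
$\SL(W_i)$-invariants are generated by $b_ib_i^*$, $\det b_i$ and
$\det b_i^*$.

The equations for $\SL(W_i)$ and $T$ say that $b_i^*b_i=h$, a scalar
independent of $i$. Hence $\det b_i\det b_i^*=h^2$ and
$\det(b_ib_i^*-h)=0$. The equation for $\SL(U_i)$ identifies
$h-b_ib_i^*$ with the moment map $\mu_i$ of the first summand.

We are left with $h$, $\det b_1\det b_2$, $\det b_1^*\det b_2^*$, and the
$\SO_4$-invariants of four vectors in $U_1\otimes U_2$. The involution
acts on this space through $\Or_4$, so it fixes the inner products. The
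determinant of the four vectors is proportional to the Pfaffian of their
moment map, that is, to $\det\mu_1-\det\mu_2=0$.

\subsection{The labelling $1100;0$}\label{ss:c}
Let $X,Y$ be two inequivalent eight dimensional modules of $\Spin_8$, and
let $\tau$ exchange them isometrically. For $x_1,x_2\in X$ and
$y_1,y_2\in Y$, let $A$ and $B$ be the two Gram matrices. Using
$\Lambda^2X=\mathfrak{so}_8=\Lambda^2Y$, put
$\kappa=\langle x_1\wedge x_2,y_1\wedge y_2\rangle$. Then
\begin{equation}\label{eq:spin}
 \C[X^2\oplus Y^2]^{\Spin_8}=\C[A,B,\kappa].
\end{equation}
Indeed, if $\det A\ne0$, the stabilizer of $(x_1,x_2)$ is $\SL_4$ and
$Y=\C^4\oplus\C^{4*}$. The functions $B$ and $\kappa$ amount to the four
pairings between two vectors and two covectors. So the generic fibre of
$(A,B,\kappa)$ is an orbit. By symmetry its image misses at most a set of
codimension two, which proves \eqref{eq:spin}.

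Apply this with $x_2,y_2$ the variables dual to $x_1,y_1$. The moment
equations give $x_1\wedge x_2=-y_1\wedge y_2$ and $A_{12}=B_{12}$. Hence
$\det A=\det B$ and $A_{11}A_{22}=B_{11}B_{22}$. The other generators
invariant under $T$ are $A_{11}B_{11}$, $A_{22}B_{22}$ and $\kappa$, which
$\tau$ fixes.

\subsection{The labelling $1100;1$}\label{ss:d}
We treat $\SL(E)\times T$ acting on $\Lambda^2E\oplus E\oplus E^*$, with
$\dim E=4$. A symmetric form on $E$ defines $\tau$, which acts by the
Hodge star on the first summand and exchanges the other two. The cotangent
variables are $\omega_1,\omega_2\in\Lambda^2E$, vectors $v,\phi^*$, and
covectors $\phi,v^*$.

Regard each $\omega_i$ also as an element of $\Lambda^2E^*$. In a
contraction, a volume tensor attached to an $\omega_i$ can be removed:
write $\omega_i$ through its dual form and cancel two volume tensors. A
volume tensor attached only to vectors, or only to covectors, gives zero.
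What remains is a product of paths and cycles, and these are shortened by
the Clifford relations. The $\SL(E)$-invariants are therefore generated by
the inner products of the $\omega_i$, the four pairings of vectors with
covectors, the matrix coefficients of $[\omega_1,\omega_2]$, and
\[
 \beta_i=\omega_i\wedge v\wedge\phi^*,\qquad
 \beta_i'=\tau\beta_i=\omega_i(\phi,v^*).
\]

The equation for $T$ is $v^*(v)=\phi(\phi^*)$, so $\tau$ fixes the four
pairings. Invariance under $T$ allows the last generators only in products
$\beta_i\beta_j'$, whose symmetric part is fixed. Finally,
$\beta_1\beta_2'-\beta_2\beta_1'$ and $[\omega_1,\omega_2]$ depend on the
$\omega_i$ only through $\omega_1\wedge\omega_2\in\mathfrak{sl}(E)$. The
moment equation expresses this element through the vectors and covectors.
So these invariants are polynomials in the four pairings.

\subsection{The labelling $0100;1$}\label{ss:e}
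Here $V=\Lambda^2E\oplus(E\otimes S_1)\oplus(E^*\otimes S_2)$ with
symplectic planes $S_i$, and $\tau$ is defined as in \S\ref{ss:d}.

The reduction of $\C^8\otimes S_i$ by $\Sp(S_i)$ is generated by the
moment map of $\mathfrak{so}_8$. It is reduced, because the three
equations for an isotropic pair of vectors form a reduced complete
intersection. It is thus the coordinate ring of the closure of the minimal
nilpotent orbit, on which triality acts. Triality carries
$\mathfrak{gl}_4$ to $\mathfrak{so}_6\oplus\mathfrak{so}_2$. We may
therefore replace each cotangent space $(E\oplus E^*)\otimes S_i$ by
$(\C^6\oplus\C^2)\otimes S_i$, obtaining the second replacement from the
first through $\tau$.

Write $T^*\Lambda^2E=\C^6\otimes S_0$. The variables are now a map
$Z:S_0\oplus S_1\oplus S_2\to\C^6$ and vectors $z_i^\pm\in S_i$ for
$i=1,2$. The involution acts through $\Or_6$ and exchanges the indices $1$
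and $2$. The equation $ZZ^*=0$ kills $\det Z=\Pf(ZZ^*)$. It leaves the
skew-adjoint matrix $M=Z^*Z=(M_{ij})$, with $M^2=0$. The other equations
say that, for $i=1,2$, the block $M_{ii}$ is the symmetric product of
$z_i^+$ and $z_i^-$, and $M_{ii}z_i^\pm=\pm hz_i^\pm$ with $h$ independent
of $i$.

Thus $z_i^+\otimes z_i^-$ can be eliminated. By $T$-invariance and
symmetry, we need only consider contractions with equally many $z_1^+$ and
$z_2^+$ and no $z_i^-$. They are products of paths, which we cut whenever
they reach $S_0$. The products $M_{ij}M_{ji}$ are scalars $d_{ij}=d_{ji}$.
We have $d_{11}=d_{22}=h^2$, and then $M^2=0$ gives $d_{01}=d_{02}$.
Modulo cut paths, the relation $(M^2)_{12}=0$ moves a loop $M_{ii}$ across
$M_{12}$. The relations $(M^2)_{01}=(M^2)_{02}=0$ remove $M_{12}$ and
$M_{21}$ from a path ending at $S_0$. By induction on length, we are left
with the scalars and
\[
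 M_{00},\qquad\langle z_1^+,M_{12}z_2^+\rangle,\qquad
 \Theta_i=M_{0i}M_{ii}M_{i0},\qquad P_i=M_{0i}z_i^+ .
\]
The first two are fixed by $\tau$. Moreover,
\begin{align*}
 \Theta_1&=-d_{01}M_{00}-M_{01}M_{12}M_{20}
   =(d_{02}-d_{01})M_{00}+\Theta_2=\Theta_2,\\
 \langle P_1,P_2\rangle
   &=\langle z_1^+,(M_{11}M_{12}+M_{12}M_{22})z_2^+\rangle=0 .
\end{align*}
The $P_i$ occur only through $P_1\otimes P_2$, which is therefore
symmetric. This proves Proposition~\ref{prop:five}.

\section{Homogeneity and normal symbols}\label{sec:symbols}
Fourier transformation identifies tempered distributions on $V$ with
tempered generalized functions on $V^*$, equivariantly for $\GL(V)$. A
Chevalley involution conjugates the inner automorphism $\theta$ to its
inverse. So we may test tameness on tempered generalized functions on $V$.

We call such a function $F$ \emph{homogeneous} if it is $L'$-invariant and
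scaling $V_i$ by $z$ multiplies it by $z^{d_i}\bar z^{d_i'}$. For
$\eta\in\Lie\hL$, let $t_i$ be the scalar part of $\eta$ on $V_i$.

Let $O=\hL e\subseteq\cN$ be open in the support of a homogeneous $F$, and
let $N$ be its normal space at $e$. As in \cite[Lemma 5.4]{LXY}, the
normal derivatives of highest order in $F$ define a nowhere vanishing
equivariant section on $O$, the \emph{symbol}. Its value at $e$ lies in a
sum of spaces $S^pN\otimes S^{p'}\overline N\otimes|\det N|_\C$.

\begin{lemma}\label{lem:symbol}
\leavevmode
\begin{enumerate}
\item If $\eta$ is semisimple and kills $e$, then
$-\sum t_id_i-\tr(\eta|_N)$ is the sum of the $p$ eigenvalues of $\eta$
belonging to any holomorphic monomial in the symbol. In particular,
\begin{equation}\label{eq:ineq}
 -\sum t_id_i\geq\tr(\eta|_N)
\end{equation}
when the eigenvalues on $N$ are nonnegative. The same holds for the
$d_i'$.
\item Suppose that the symbol has order zero, that $d_i=d_i'$ is real for
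all $i$, and that $u$ preserves $O$. Then $F$ is not odd under $u$.
\item A nonzero dilation stable space of $L$-invariant tempered
generalized functions supported in $\cN$ contains a nonzero homogeneous
element.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\partial_z^p\delta(z)$ has holomorphic degree $-1-p$, assertion (i)
expresses the equivariance of the symbol at $e$. In (ii) the character of
$\hL$ is positive. The symbol is then a constant multiple of a positive
section, and $u$ preserves positivity. For (iii), the dilates of an
element have bounded order. There are finitely many orbits, and on each
the invariant symbols of bounded order form a finite dimensional space. So
the dilates span a finite dimensional space, which contains an
eigenvector.
\end{proof}

\begin{proposition}\label{prop:Z}
If $L=\hL$, the block is tame.
\end{proposition}
\begin{proof}
Here $V=\cN$, and an invariant generalized function has all degrees zero.
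By \eqref{eq:JM} and \eqref{eq:ineq}, only the open orbit can be open in
its support. Subtracting its value on that orbit, we see that it is
constant.
\end{proof}

\section{The block with $L'=\SL_6$}\label{sec:A5}
\begin{proposition}\label{prop:A5}
The block of $E_7$ with labelling $1000;1$ is tame.
\end{proposition}

Write $(\omega,v,\phi)\in V=\Lambda^3W\oplus W\oplus W^*$, with
$\dim W=6$. The $\SL_6$-invariants are generated by
\[
 t=\phi(v),\qquad n=\iota_\phi\omega\wedge\omega\wedge v,
\]
and the quartic $q(\omega)$; see \cite{Sch}. The $L$-invariants are
generated by $n$ and $qt^2$. Put $L_1=\SL_6\cdot T$. We modify
$u\in K\setminus L$ by an element of $L$ so that it fixes $t$, $n$ and
$q$. Then $u^2\in L_1$.

If $t=0$ and $v,\phi\ne0$, we take $v=e_0$, $\phi=e_5^*$ and
$E=\langle e_1,\dots,e_4\rangle$, and write
\[
 \omega=\alpha\wedge e_5+a\wedge e_0\wedge e_5+b+\beta\wedge e_0,\qquad
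 \alpha,\beta\in\Lambda^2E,\quad a\in E,\quad b\in\Lambda^3E .
\]
Then $n$ is proportional to $\alpha\wedge\alpha$. The stabilizer of
$(v,\phi)$ in $\SL_6$ is the semidirect product of $\SL(E)$ and a
Heisenberg group. For $e\in E$ and $\psi\in E^*$, the latter acts
infinitesimally, up to signs, by
\begin{equation}\label{eq:heis}
 (\delta b,\delta\beta)=(\alpha\wedge e,\,a\wedge e),\qquad
 (\delta a,\delta\beta)=(\iota_\psi\alpha,\,\iota_\psi b),\qquad
 \delta\beta=\alpha .
\end{equation}

\subsection{The support}
We claim that every odd $L_1$-invariant tempered generalized function is
supported on $\{t=n=0\}$.

On $t\ne0$, the group $L_1$ is transitive on the pairs $(v,\phi)$ with
given $t$. The stabilizer acts on $\Lambda^3W$ as $\GL_5$ acts on
$\Lambda^2\C^5\oplus\Lambda^2\C^{5*}$. After correction by $L_1$, the
element $u$ exchanges these summands and fixes their pairing $n$. It fixes
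all invariant distributions there by \cite[Proposition 4.3]{LXY}.

On $t=0$, $n\ne0$, consider a leading coefficient in the normal variable
$t$. By \eqref{eq:heis} it is determined by its restriction to the
transversal $a=b=0$, $\alpha\in\C^\times\alpha_0$,
$\beta\in\alpha_0^\perp$, for a fixed nondegenerate $\alpha_0$. The points
with $\beta=0$ have closed orbits, so we may assume that $u$ fixes them.
Then $u$ preserves $\alpha_0^\perp\simeq\C^5$, and it acts orthogonally
because it fixes $q$. The stabilizer acts through $\SO_5$, and
$\SO_5$-invariant distributions are $\Or_5$-invariant
\cite[Proposition 4.9]{LXY}. This proves the claim.

\subsection{The degrees}
Suppose that the proposition fails. By Lemma~\ref{lem:symbol}(iii) there
is a nonzero odd homogeneous $F$, with degrees
$(d_\omega,d_v,d_\phi)=(2s,s,s)$. Put $w=d_\omega+10$ and $\nu=2d_v+6$, so
that $w-\nu=4$.

Consider the Fourier transforms in $\omega$, for the symplectic form, and
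in $(v,\phi)$, for the form $t$. The element $u$ preserves the first form
up to sign and fixes the second, and $\omega\mapsto-\omega$ lies in $L_1$.
So both transforms preserve the odd $L_1$-invariant functions. They change
the signs of $w$ and of $\nu$, respectively. We may thus assume that $F$
is supported on $\{t=n=0\}$ and that
\begin{equation}\label{eq:w}
 \re w\geq0,\qquad\re\nu\geq0,\qquad\pm w\pm\nu=4 .
\end{equation}
The last relation also holds for the antiholomorphic degrees, with the
same signs.

Consider diagonal elements $\eta$ that kill $v$ and $\phi$. Let $k$ be the
scalar part on $\omega$, and $2j$ the sum of the scalar parts on $v$ and
$\phi$. Apart from a component in $\mathfrak{sl}(E)$, the weights of
$\eta$ are
\[
 t:2j,\qquad\alpha:k+j,\qquad a:k+r,\qquad b:k-r,\qquad\beta:k-j,
\]
where $r$ is arbitrary. If $\eta$ kills a point of an orbit open in the
support and is nonnegative on $N$, then \eqref{eq:ineq} bounds its trace
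by $10k+6j-kw-j\nu$. For $k,j\geq0$ we obtain
\begin{equation}\label{eq:bound}
 \tr(\eta|_N)\leq10k+6j,\qquad\text{and}\qquad
 \tr(\eta|_N)\leq12\ \text{ if }k=j=1 .
\end{equation}

\subsection{The orbits}
Let $O$ be open in the support. If $v=0$ or $\phi=0$ on $O$, scaling that
variable gives $\nu\leq-6$, which is impossible. So the coordinates above
apply.

\emph{The case $\alpha=0$.} The variables $t$ and $\alpha$ are normal to
$O$. Each of the following possibilities contradicts \eqref{eq:bound}.
\begin{itemize}
\item If $a=0$ or $b=0$, take $k=j=1$ and $r=\pm1$. The trace is at least
$14$.
\item If $a\wedge b\ne0$, then \eqref{eq:heis} removes $\beta$. For
$k=r=0$ and $j=1$ the trace is $8$.
\item Otherwise take $a=e_1$ and $b=e_{123}$, and reduce $\beta$ to
$\langle e_{24},e_{34}\rangle$. Take $k=1$, $j=2$, $r=0$ and the component
$\operatorname{diag}(-1,0,0,1)$. The variables $t$, $\alpha$ and
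$a\wedge b$ contribute $4+18+2=24$.
\end{itemize}

We may now assume that $\alpha=e_{12}$. Put $E'=\langle e_1,e_2\rangle$
and $E''=\langle e_3,e_4\rangle$. By \eqref{eq:heis} we reduce to
\[
 a\in E'',\qquad b=p\wedge e_{34}\ \ (p\in E'),\qquad
 \beta=z+ce_{34}\ \ (z\in E'\wedge E'').
\]

\emph{The case $a,b\ne0$.} Take $a=e_3$ and $p=e_1$, and reduce $z$ to
$z_0e_{24}$. The derivation $e_3\mapsto e_2$, $e_1\mapsto e_0$,
$e_5\mapsto-e_4$ acts by $\delta c=2$, $\delta z_0=c$, and $q$ is
proportional to $c^2-4z_0$. So $(t,n,q)$ is a submersion along this
stratum, and its $L_1$-orbits are the fibres of $q$. They are the only
$L_1$-orbits of codimension three in $\{t=n=0\}$, so $u$ preserves each of
them. Thus $u$ fixes every $L_1$-invariant leading coefficient in the
normal variables $t$ and $n$. Hence $F$ vanishes on this stratum.

By symmetry we may assume from now on that $a=0$.

\emph{The case $c=0$.} Take $k=j=1$, $r=2$ and the component
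$\operatorname{diag}(-1,-1,1,1)$. Then $b$ and $z$ have weight zero, and
$c$ has weight two. The normal variables $t$, $n$ and $a$ contribute
$2+4+8=14$, contrary to \eqref{eq:bound}.

\emph{The case $c\ne0$.} A change of the complement $E''$ removes $z$, and
$\omega=e_{125}+e_{34}\wedge(p+ce_0)$. This form lies in the open orbit.
It defines a splitting $W=W_1\oplus W_2$, and its stabilizer contains
$\SL(W_1)\times\SL(W_2)$. For the components of $v$ and $\phi$ we have
$\phi_2=0$ and $\phi_1,v_2\ne0$.

If $v_1\ne0$, the normal variables are $\phi_2$ and $\phi_1(v_1)$. The
generator of $T$, corrected by this stabilizer so as to kill the point,
has weights $0,\frac32,\frac32,0$ on them. This contradicts
\eqref{eq:ineq}, whose left side is zero.

So $v_1=0$ and $N=W_1\oplus W_2^*$. The stabilizers of $\phi_1$ and $v_2$
in the two factors are perfect groups with dense orbits in $W_1^*$ and
$W_2$. They fix no nonzero element of $S^pN$ for $p>0$, so the symbol has
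order zero. Scaling $v$ gives $d_v=d_v'=-3$, that is, $\nu=\nu'=0$. By
\eqref{eq:w}, $w=w'=4$. This orbit is the only one that can be open in the
support, so $u$ preserves it. Lemma~\ref{lem:symbol}(ii) now gives a
contradiction, and Proposition~\ref{prop:A5} is proved.

\section{The block with $L'=\Spin_8\SL_2^2$}\label{sec:D4}
\begin{proposition}\label{prop:D4}
The block of $E_7$ with labelling $0100;0$ is tame.
\end{proposition}

In the notation of \S\ref{ss:c}, $V=X^2\oplus Y^2$, and its invariants are
generated by $\kappa$ and $\det A\det B$. We may take for $u$ the exchange
of $x=(x_1,x_2)$ and $y=(y_1,y_2)$. Lebesgue measure is $K$-invariant, and
$V^*\simeq V$ after inverting $T$. By Lemma~\ref{lem:descent} and
\eqref{eq:slices}, all odd invariant generalized functions are supported
in $\cN$.

Suppose that there is a nonzero one, $F$. We may assume that it is
homogeneous, of the same bidegree $(d,d')$ in $x$ and in $y$. Its Fourier
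transform has the same properties, with bidegree $(-16-d,-16-d')$.

\subsection{The orbits}\label{ss:orbits}
We show that each orbit open in the support forces $d,d'\leq-8$, and
record those that allow equality. It suffices to list the orbits up to
$u$. The scalar parts of $\eta$ are denoted by $t_x$ and $t_y$.

\emph{(1) The vectors $x_1,x_2$ are dependent.} Take $x_2=0$ and scale
this variable with weight two. Then \eqref{eq:ineq} gives $d\leq-14$. From
now on $x$ and $y$ both have rank two.

\emph{(2) $\det A\ne0$.} The stabilizer of $x$ acts on
$Y^2=\Hom(\C^2,\C^4)\oplus\Hom(\C^4,\C^2)$ through $\GL_4\times\GL_2$, up
to a finite group. The nilpotent orbits are given by alternating strings
with four letters $a$ and two letters $b$ in all. Let $a_i$ and $b_j$ be
the eigenvalues of $h/2$ on the two spaces. For $\eta=1-h/2$, with $t_x=0$
and $t_y=1$, the representation theory of $\mathfrak{sl}_2$ gives
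\[
 \tr(\eta|_N)=8+\sum_{i,j}\max(1,|a_i-b_j|)-\sum_{i<j}|a_i-a_j|-|b_1-b_2|.
\]
This is at least $12$ if no string is longer than two. Up to reversal of
strings, the other values are
\[
\begin{array}{cccccc}
 ababa|a&aba|aba&aba|ab|a&aba|b|a|a&abab|a|a&bab|a|a|a\\\hline
 6&8&19/2&10&11&14 .
\end{array}
\]
The first orbit has codimension two and is removed in (3). The second,
$O_1$, has normal coordinates $B$ and $\kappa$.

\emph{(3) $A$ has rank one and $\det B=0$.} Let $x_1$ span the radical.
The stabilizer of $x$ in $L'$ contains $\Sp_4\ltimes\C^6$. We have
$Y=Y^0\oplus Y^1$, two copies of the symplectic $\C^4$, and $\C^6$ acts by
all skew maps $Y^0\to Y^1$. Write $y=(y^0,y^1)$. Then $\kappa$ is the
symplectic product of $y_1^0$ and $y_2^0$. Apart from a component in
$\mathfrak{sp}_4$, a diagonal $\eta$ that kills $x$ has weights
\[
 \det A:4t_x,\qquad y_i^0:\sigma_i+t_x,\qquad y_i^1:\sigma_i-t_x,
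 \qquad\sigma_1+\sigma_2=2t_y .
\]

Suppose that $y^0$ has rank two. Then $y^1$ is determined modulo $\C^6$ by
$B$.
\begin{itemize}
\item If $B$ has rank one, we get an $L'$-orbit with normal coordinates
$(\det A,\det B,\kappa)$. It is the only orbit of codimension three on
which these vanish, so $u$ preserves it. Near it, $F$ is the pullback of
an odd $T$-invariant germ on $\C^3$, supported on the first two axes. By
\cite[Lemma 8.3]{LXY}, a germ supported on two axes and invariant under a
torus with opposite weights is fixed by their exchange. So $F$ vanishes
near this orbit, and hence also on the adjacent orbits of codimension two.
\item If $B=0$, the normal coordinates are $\det A$, $\kappa$ and $B$, and
the stabilizer in $L'$ maps onto the second $\SL_2$. The holomorphic part
of the symbol is a polynomial in $\partial_{\det A}$, $\partial_\kappa$
and $\det\partial_B$. Scaling $x$ and $y$ gives
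$-d=6+4i+2j=8+4k+2j$ for a monomial with exponents $i,j,k$. This is
impossible.
\end{itemize}

Suppose that $y^0$ has rank one. Take $y_1=(0,w)$ and $y_2^0=f$. Since
$\det B=0$, we have $w\perp f$. The vector $y_2^1$ is determined modulo
$\C^6$ by $B_{22}$.
\begin{itemize}
\item If $w\notin\C f$, we get two orbits: $O_2$ with $B_{22}\ne0$, where
$\sigma_2=0$, and $O_3$ with $B_{22}=0$. The normal weights are $4t_x$ for
$\det A$; $2t_x$, $2\sigma_1$ and $2t_x+2t_y$ for $y_1^0$ modulo $f$;
$2t_y$ for $B_{12}$; and, on $O_3$, $2\sigma_2$ for $B_{22}$. They can all
be made positive, and their sum is $8t_x+8t_y$.
\item If $w\in\C f$, take $t_x=t_y=1$, $\sigma_2=0$ and the component
$\operatorname{diag}(-1,0,0,1)$. The nonzero normal weights are $4$;
$3,3,4$; and $1,1,2$ for $w$ modulo $f$. So $d\leq-9$.
\end{itemize}

If $y^0=0$, take $t_x=\sigma_1=\sigma_2=1$. The trace is $20$, so
$d\leq-10$.

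\emph{(4) $A=B=0$.} By the Bruhat decomposition, we may assume that
$x_1\wedge x_2$ and $y_1\wedge y_2$ are root vectors of $\mathfrak{so}_8$,
for roots $\alpha$ and $\beta\ne-\alpha$. The normal space consists of
$A$, $B$, and one line for each root that pairs negatively with both
$\alpha$ and $\beta$. There are $1,4,5,9$ such roots when
$(\alpha,\beta)=-1,0,1,2$. For $t_x=t_y=1$, the variables $A$ and $B$
contribute $12$ to the trace.

In the last two cases \eqref{eq:JM} gives a trace of at least $17$. In the
second, use the component $-\alpha^\vee-\beta^\vee$ in $\mathfrak{so}_8$.
The weights of $A$ and $B$ are then nonnegative and the four lines have
weight two, so the trace is $20$. The first case is an orbit $O_4$ with
normal coordinates $(A,B,\kappa)$ and trace $16$.

\subsection{Residues at $O_4$}
Applying these bounds to $F$ and its Fourier transform gives $d=d'=-8$.
Only $O_1,\dots,O_4$ and their images under $u$ can be open in the
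support, and the symbol then has order zero. The orbits $O_2$ and $O_4$
are preserved by $u$, so Lemma~\ref{lem:symbol}(ii) excludes them. Hence
the support lies in $\{B=\kappa=0\}\cup\{A=\kappa=0\}$.

Regard $X$ as the vector module. Choose the point of $O_4$ for which
$x_1,x_2,y_1,y_2$ have weights
\[
 (1,0,0,0),\quad(0,-1,0,0),\quad\tfrac12(1,1,1,1),\quad
 \tfrac12(-1,1,-1,1).
\]
These weights are independent, so the stabilizer in $\hL$ contains a four
dimensional torus $S$. The map $(A,B,\kappa)$ identifies an $S$-stable
linear slice with $\C^7$, because it is \'etale at the origin and $S$
contains a contracting subgroup. The characters $t_x$, $t_y$ and the
weights of $A_{22}$ and $B_{22}$ are linearly independent.

The generic point of $\{B=\kappa=0\}$ lies in $O_1$, by its codimension.
The orbit $O_3$ has codimension six, so it meets the slice in $S$-stable
curves. These are coordinate axes, as the seven weights are pairwise
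independent. On the $A_{22}$-axis the radical of $x$ is $x_1$, and $y^0$
has rank one. On the $A_{11}$-axis the radical is $x_2$, and $y^0$ has
rank two. So $O_3$ meets the slice exactly in the punctured $A_{22}$-axis,
and $uO_3$ in the punctured $B_{22}$-axis.

The family $|\det A|_\C^s$ on $\C^3$ has a simple pole at $s=-3/2$, with
residue a nonzero multiple of $\delta(A)$. Let $f(A)$ be its constant term
there. The functions
\[
 F_1=f(A)\,\delta(B,\kappa),\qquad F_2=f(B)\,\delta(A,\kappa)
\]
pull back to $L'$-invariant functions near $O_4$, with the degrees of $F$
away from $O_4$. Subtract multiples of them from $F$ so as to cancel the
symbols on $O_1$ and $uO_1$. The inequalities of \S\ref{ss:orbits} are
local, so they apply to the difference away from $O_4$. On the punctured
slice it is therefore supported on the two axes, with order zero.

It follows that $F=\sum_{i=1}^4c_iF_i+J$ on the slice. Here $F_3$ and
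$F_4$ are the finite parts of $|A_{22}|_\C^{-1}$ and $|B_{22}|_\C^{-1}$ on
these axes, and $J$ is supported at the origin.

Twist the action of $S$ so that it fixes $\delta_0$. It then fixes $F$. It
changes each $F_i$ by a nonzero multiple of $\log|\chi_i|\,\delta_0$,
where the $\chi_i$ are the four independent characters above. The change
in $J$ has no component along $\delta_0$, since $S$ acts diagonally on
jets. Hence all $c_i$ vanish. Thus $F$ vanishes on every orbit that could
be open in its support, which proves Proposition~\ref{prop:D4}.

\section{Completion of the proof}\label{sec:end}
The preceding sections show that every block other than the triality
block is tame.

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Theorem~\ref{thm:sharp}\textup{(i)}]
Let $g$ be weakly admissible, and let $\beta=h^{-1}u$ be given by
Lemma~\ref{lem:assembly}. It acts as $u$ on $\cS^*(V)^H$. If there is no
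triality block, all blocks are tame and $\beta$ acts trivially. This is
Theorem~\ref{thm:sharp}(i).

For a triality block the order of $K/L$ divides three. So $\beta^3$ acts
trivially on $\cS^*(V)^H$ in all cases. If $g$ is admissible, so does
$\beta^2$, and hence so does $\beta$. Tensoring with the delta
distribution on $V^H$ gives the conclusion of \eqref{eq:reg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
Write $V=X\oplus Y\oplus Z$, with quadratic forms $q_X,q_Y,q_Z$. The group
$H$ is connected. It acts through $\Spin_8$ and the scalings with
$z_1z_2z_3=1$. Its invariants are generated by the trilinear form and
$q_Xq_Yq_Z$. The rotation of the Kac diagram is realized by an element $g$
with $g^{-1}\theta(g)$ central. The map $u$ permutes the summands
cyclically, and $u^3\in L$.

Modulo $L$, the map $u$ is a scalar $c$ times the standard triality, which
fixes both invariants. From $u^3\in L$ we get $c^9=1$. As
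$\dim V\git L=2$, at least two of the basic invariants of $\mathfrak e_6$
of degrees $6$, $9$ and $12$ are nonzero on $V$. They are fixed by $u$, so
$c^3=1$. Thus $g$ is weakly admissible. The premise of \eqref{eq:reg}
holds by Lemma~\ref{lem:descent} and \eqref{eq:slices}.

Let $C\subset X\oplus Y$ be the orbit of a pair of highest weight vectors.
It is a $(\C^\times)^2$-bundle over the nine dimensional variety of
isotropic three dimensional subspaces of $Z$, whose canonical bundle is
$\mathcal O(-4,-4)$. So $C$ has a $\Spin_8$-invariant volume form of
bidegree $(4,4)$. Its absolute square is a measure $T_1$ that scales by
$|z_1|_\C^4|z_2|_\C^4$. Since these exponents are positive and the base is
compact, $T_1$ is a tempered measure on $X\oplus Y$.

Let $T_2$ be the leading Laurent coefficient of $|q_Z|_\C^s\,dz$ at
$s=-2$. It is $\SO(Z)$-invariant and scales by $|z_3|_\C^{4}$. In
particular it is not supported at the origin, so its support contains the
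quadric $q_Z=0$.

The distribution $T_1\otimes T_2$ is $H$-invariant, because
$z_1z_2z_3=1$. The projection of its support to $X\oplus Y$ has dimension
$11$. The projections to $Y\oplus Z$ and $Z\oplus X$ contain products of
two quadrics, of dimension $14$. So $u$ does not fix it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(iii)}]
Let $G=\bigl((G_2\times G_2)\rtimes\langle w\rangle\bigr)\times
\langle z\rangle$, where $w$ and $z$ have order two and $w$ exchanges the
factors. Let $\theta$ act on each factor by the automorphism of order
three with fixed group $\SL_3$, and put $\theta(w)=zw$, $\theta(z)=z$.
Then $H$ acts as $\SL_3\times\SL_3$ on $V=\C^3\oplus\C^3$. The origin is
the only closed orbit, so $w$ is admissible and the premise of
\eqref{eq:reg} is empty. But $w$ does not fix the product of $\delta_0$
with Lebesgue measure.
\end{proof}

\end{document}
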